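# A short proof of the asymptotic stability of mKdV solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Germain, Pusateri and Rousset proved that a small localized perturbation of a soliton of the focusing mKdV equation resolves, uniformly on the line, into a soliton and radiation with modified scattering. We give a short proof of this theorem, including the description of small solutions on which it rests. Both halves reduce to variation of constants for an ordinary differential equation. We need less decay of the data, and our radiation is an exact small solution of the equation.

## 1. Results

Consider real solutions of
$$u_t+(u_{xx}+u^3)_x=0. \tag{1}$$
The solitons are $Q_c(x-ct)$, where $Q_c(x)=\sqrt{2c}\,\operatorname{sech}(\sqrt c\,x)$.

Fix $c_0>0$ and $m\ge1$. Put $\langle x\rangle=(1+x^2)^{1/2}$, $x_+=\max(x,0)$, and
$$\omega(x)=\langle x\rangle\langle x_+\rangle^{m-1},\qquad \|g\|_{L^2_\omega}=\|\omega g\|_2,\qquad \|g\|_{H^1_\omega}=\|\omega g\|_2+\|\omega g'\|_2 .$$
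Throughout, $\varepsilon>0$ is sufficiently small. Its threshold and all implied constants depend at most on $c_0$ and $m$.

**Theorem 1 (solitons).** *Let $u$ solve (1) with $u(0)=Q_{c_0}+v_0$, where $\|v_0\|_{H^1}+\|v_0\|_{L^2_\omega}\le\varepsilon$. There are numbers $c_\infty,x_\infty$ and a solution $R\in C(\mathbb R;H^1)$ of (1) such that*
$$|c_\infty-c_0|+|x_\infty|+\|R(0)-v_0\|_{H^1_\omega}\lesssim\varepsilon,\qquad \int R(0)=\int v_0,$$
*and, for all $t\ge0$,*
$$\sup_x\big|u(t,x)-Q_{c_\infty}(x-c_\infty t-x_\infty)-R(t,x)\big|\lesssim\varepsilon\langle t\rangle^{-m}. \tag{2}$$
*In particular Theorem 2 applies to $R$, and $\|R(t)\|_\infty\lesssim\varepsilon\langle t\rangle^{-1/3}$.*

**Theorem 2 (small solutions).** *Let $u$ solve (1) with $\|u_0\|_{H^1}+\|xu_0\|_2\le\varepsilon$, and write $z=x/t^{1/3}$.*

*(a) For $t>0$,*
$$|u|\lesssim\varepsilon t^{-1/3}\langle z\rangle^{-1/4},\qquad |u_x|\lesssim\varepsilon t^{-2/3}\langle z\rangle^{1/4}.$$

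*(b) For $t\ge1$ and $z\ge1$, we have $|u|\lesssim\varepsilon t^{-1/3}z^{-3/4}$.*

*(c) There is a bounded solution of $\varphi''-\frac13z\varphi+\varphi^3=0$, with improper integral $\int\varphi=\int u_0$, such that for $t\ge1$*
$$|u-t^{-1/3}\varphi(z)|\lesssim\varepsilon t^{-1/3-\beta}\langle z\rangle^{3/4},\qquad \beta=\tfrac16-C\varepsilon^2 .$$

*(d) There is $f_\infty$ with $\|f_\infty\|_\infty\lesssim\varepsilon$ such that, for $t\ge1$, $z\le-1$ and $\xi=\sqrt{-x/(3t)}$,*
$$\Big|u-\frac1{\sqrt{3t\xi}}\operatorname{Re}\Big(e^{-2it\xi^3+\frac{i\pi}4-\frac i4|f_\infty(\xi)|^2\log t}f_\infty(\xi)\Big)\Big|\lesssim\varepsilon t^{-1/3}|z|^{-3/8}.$$

### Relation to the theorems of Germain, Pusateri and Rousset

Theorem 1.5 of [GPR] assumes that $\|\langle x\rangle v_0\|_{H^1}+\|\langle x_+\rangle^m v_0\|_{H^1}$ is small for some $m>3/2$. It gives an error $C(\varepsilon)\langle t\rangle^{-1}$, with a radiation term that has the asymptotics of a small solution. This follows from the case $m=1$ of Theorem 1.

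Theorem 2 contains Theorem 1.1 of [GPR]. For $|z|\le t^{2\gamma}$ and $0<\gamma\le\beta/3$, part (c) gives their error $\varepsilon t^{-1/3-3\gamma/2}$. Part (d) has the exponent $3/8$ in place of their $3/10$.

One printed constant needs correcting. The arXiv text of [GPR] has $+\frac16$ as the coefficient of the logarithmic phase. With the normalization in (d), the coefficient is $-\frac14$. This agrees with [HG, Theorem 1.1] after the rescaling $u(t,x)=\sqrt3\,u_{\rm HG}(3t,x)$.

### Previous proofs

Asymptotic stability in a region moving to the right is due to Pego and Weinstein [PW], and to Martel and Merle [MM] in the energy space. I know two proofs on the whole line.

- The proof in [GPR] combines modulation theory, the Pego–Weinstein semigroup bounds, virial estimates, scaling-field estimates in the presence of the soliton, and two-dimensional stationary phase.
- Chen and Liu [CL] obtain stability from their much more general soliton resolution theorem. They use inverse scattering and $\bar\partial$ steepest descent.

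Solutions without solitons were studied by Deift and Zhou [DZ] for the defocusing equation, using Riemann–Hilbert methods. Hayashi and Naumkin [HN] treated small data by Fourier methods. Harrop-Griffiths [HG] used wave packets and a dyadic elliptic–hyperbolic decomposition. The hypothesis of Theorem 2 and the exponent $3/8$ are already in [HG]. A further small-data paper of Hayashi and Naumkin, cited in [S] under a title beginning "A simplified approach", was not available to me.

### What is new

The main contribution is the proof, which rests on two identities.

1. Formula (10) expresses $u-R$ explicitly, because $u$ and $R$ are two Bäcklund transforms of one small solution. The final position $x_\infty$ appears as a constant of integration. We need no modulation equations, linearized semigroup or bootstrap near the soliton.
2. Formula (16) is an exact transport equation for the Wronskian of a small solution with an Airy function. Averaging it over an interval gives both decay and modified scattering. We need no Fourier transform, frequency decomposition or multilinear estimate.

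As a by-product, Theorem 1 removes the hypothesis $m>3/2$ of [GPR], gives the rate $\langle t\rangle^{-m}$, and makes $R$ an exact solution. The price is that Section 2, unlike Section 3, uses the integrable structure of (1).

Several ingredients are borrowed. The Bäcklund transformation is classical [W], and composing two at one parameter is a form of double commutation [D]. Such transformations were applied to stability in [MV, MP, AM, KY]. The inverse function argument in §2.2 follows [AM]. The monotonicity estimate in §2.3 is that of [K, MM], also used in [GPR]. The quantity $\Lambda$ in §3.1 comes from [HN]. Reading its definition as an ODE in $x$ is in the spirit of [IKT]. Our averaging length is the wave packet scale of [IT, HG].

### Facts used without proof

Besides textbook analysis, we use two facts.

**The Cauchy problem** ([K, KPV]; uniqueness in this class is in [MPV]). For $u_0\in H^1$, equation (1) has a unique solution in $C(\mathbb R;H^1)$. It depends continuously on $u_0$, locally uniformly in time. If $u_0$ lies in $H^\infty=\bigcap_N H^N$ or in the Schwartz class, the solution is continuous with values in that space. The quantities $\int u^2$ and $\int(u_x^2-\frac12u^4)$ are conserved. Hence $\|u(t)\|_{H^1}\lesssim\|u_0\|_{H^1}$ for small data.

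**Airy functions** [DLMF, §§9.2, 9.7]. The function $E=\sqrt\pi(\mathrm{Ai}+i\,\mathrm{Bi})$ satisfies $E''=yE$ and $\operatorname{Im}(\bar EE')=1$. For $y\le0$, we have $|E|\lesssim\langle y\rangle^{-1/4}$ and $|E'|\lesssim\langle y\rangle^{1/4}$. For $y\le-1$,
$$E(y)=|y|^{-1/4}e^{i\psi(y)}\big(1+O(|y|^{-3/2})\big),\qquad \psi(y)=\tfrac\pi4-\tfrac23|y|^{3/2}. \tag{3}$$
For $y\ge0$ and $j=0,1$, with $\zeta=\frac23y^{3/2}$,
$$|\mathrm{Ai}^{(j)}|\lesssim\langle y\rangle^{j/2-1/4}e^{-\zeta},\qquad |\mathrm{Bi}^{(j)}|\lesssim\langle y\rangle^{j/2-1/4}e^{\zeta}. \tag{4}$$

## 2. Proof of Theorem 1

By scaling, assume $c_0=1$. The function $q=u/\sqrt2$ has initial value $q_0=\operatorname{sech}+v_0/\sqrt2$ and solves
$$q_t+(q_{xx}+2q^3)_x=0. \tag{5}$$

### 2.1. The Bäcklund transformation

Let $p\in C(\mathbb R;H^\infty)$ solve (5), and let $k>0$. Define two functions of $(t,x,\theta)$:
$$A=k\sin\theta-2p,\qquad B=-(k^2+2p^2)A+2kp_x\cos\theta+2p_{xx}.$$

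**Lemma 3.** *Every solution of $\theta_x=A$ at $t=0$ extends to a smooth solution of the system $\theta_x=A$, $\theta_t=B$ on $\mathbb R^2$. The function $\tilde p=p+\theta_x=k\sin\theta-p$ belongs to $C(\mathbb R;H^\infty)$, solves (5), and satisfies*
$$\tilde p^2-p^2=-k(\cos\theta)_x. \tag{6}$$

*Proof.* Write $S=k\sin\theta$ and $K=k\cos\theta$, so that $S^2+K^2=k^2$. Taking partial derivatives,
$$\begin{aligned}B_x+B_\theta A-A_t-A_\theta B&=2p_t+2p_{xxx}+p_x\big[2k^2+4p^2-2K^2-2A(S+2p)\big]\\&=2(p_t+p_{xxx}+6p^2p_x)=0.\end{aligned} \tag{7}$$
For each $x$, solve the ODE $\theta_t=B$. The solution is global because $B$ is periodic in $\theta$. By (7), $Z=\theta_x-A$ satisfies $Z_t=B_\theta Z$, so $Z=0$.

Differentiating $\theta_x=A$, and using $\tilde p=S-p$, we get
$$\theta_{xxx}=(K^2-SA)A-2Kp_x-2p_{xx},\qquad 2(\tilde p^3-p^3)=2(S^2-Sp+p^2)A .$$
These two expressions add up to $-B$. Thus $\theta_t+\theta_{xxx}+2(\tilde p^3-p^3)=0$, and differentiating in $x$ shows that $\tilde p$ solves (5).

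Identity (6) is the product of $\tilde p-p=\theta_x$ and $\tilde p+p=k\sin\theta$. It gives $\|\tilde p\|_2^2\le\|p\|_2^2+2k$, so $\theta_x\in L^2\cap L^\infty$. Repeated differentiation of $\theta_{xx}=k\theta_x\cos\theta-2p_x$ bounds $\theta_x$ in every $H^N$, locally uniformly in time. Continuity of $\tilde p$ in time then follows from (5). ∎

### 2.2. Two angles over one small solution

Let $\Theta=2\arctan e^x$, so that $\Theta'=\sin\Theta=\operatorname{sech}$ and $\cos\Theta=-\tanh$. The map
$$(g,k)\mapsto(\Theta+g)'+k\sin(\Theta+g)$$
is $C^1$ from $H^1_\omega\times\mathbb R$ to $L^2_\omega$, because $H^1_\omega\subset L^\infty$. At $(0,1)$ its value is $2\operatorname{sech}$, and its derivative is
$$(g,\kappa)\mapsto g'-g\tanh+\kappa\operatorname{sech}.$$

This derivative is invertible. Indeed, multiplying by $\operatorname{sech}$ shows that the only possible preimage of $f$ is
$$\kappa=\tfrac12\int f\operatorname{sech},\qquad g(x)=\cosh x\int_{\pm\infty}^x(f-\kappa\operatorname{sech})\operatorname{sech},$$
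where both signs give the same function. Choosing the sign of $x$ gives $|g|\le2e^{-|\cdot|}*|f-\kappa\operatorname{sech}|$. Convolution with $e^{-|\cdot|}$ is bounded on $L^2_\omega$, since $\omega(x)\lesssim\langle x-s\rangle^m\omega(s)$. So $g\in L^2_\omega$, and the equation gives $g'\in L^2_\omega$.

The inverse function theorem now provides $k$ and $\theta_0$ with
$$\theta_0'+k\sin\theta_0=2q_0,\qquad |k-1|+\|\theta_0-\Theta\|_{H^1_\omega}\lesssim\varepsilon .$$
Put $p_0=k\sin\theta_0-q_0$. Then
$$\theta_0'=k\sin\theta_0-2p_0,\qquad \|p_0+v_0/\sqrt2\|_{H^1_\omega}\lesssim\varepsilon.$$

The same ODE also has a small solution. The operator $\partial_x-1:H^1_\omega\to L^2_\omega$ has the bounded inverse $f\mapsto-\int_x^\infty e^{x-s}f(s)\,ds$. So the implicit function theorem provides $\alpha_0$ with
$$\alpha_0'=k\sin\alpha_0-2p_0,\qquad \|\alpha_0\|_{H^1_\omega}\lesssim\varepsilon .$$
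Put $r_0=k\sin\alpha_0-p_0$. Then $\|\sqrt2r_0-v_0\|_{H^1_\omega}\lesssim\varepsilon$. Moreover $q_0-r_0=(\theta_0-\alpha_0)'$ has integral $\pi=\int\operatorname{sech}$, so $\int\sqrt2r_0=\int v_0$.

Let $p$ and $r$ solve (5) with data $p_0$ and $r_0$, and set
$$R=\sqrt2\,r,\qquad c_\infty=k^2 .$$

It remains to prove (2) for some $x_\infty=O(\varepsilon)$. We may assume $v_0\in C_c^\infty$. Indeed, $(k,r_0)\in\mathbb R\times H^1$ depends continuously on $v_0\in H^1\cap L^2_\omega$, so (2) passes to the limit along any subsequence on which $x_\infty$ converges.

For such $v_0$, the ODE for $\theta_0$ gives $p_0\in H^\infty$. Lemma 3 extends $\theta_0$ and $\alpha_0$ to solutions $\theta$ and $\alpha$ of the same system. By uniqueness for (5),
$$q=p+\theta_x,\qquad r=p+\alpha_x .$$

### 2.3. The small angle decays on the right

Since $\|p(t)\|_{H^1}\lesssim\varepsilon$, the equation $\alpha_t=B$ gives $|\alpha_t|\lesssim|\alpha|+|p|+|p_x|+|p_{xx}|$. By Gronwall's inequality, $\alpha(t,x)\to0$ as $x\to+\infty$, locally uniformly in $t$. Integrating (6) therefore gives
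$$k\big(1-\cos\alpha(t,x)\big)+\int_x^\infty r^2=\int_x^\infty p^2\lesssim\varepsilon^2 .$$
By continuity in $x$, $\alpha$ stays near $0$. Hence $1-\cos\alpha\le\sin^2\alpha=k^{-2}(p+r)^2$, and
$$\alpha(t,x)^2+\sigma(t,x)\lesssim\int_x^\infty p^2\lesssim\varepsilon^2,\qquad\text{where }\ \sigma(t,x):=k\int_x^\infty(1-\cos\alpha). \tag{8}$$

Let $\rho(s)=(1+e^{-s/4})^{-1}$, so that $\rho'>0$ and $\rho'''\le\rho'/16$. Fix $T\ge0$. Since $\|p\|_\infty\le\frac14$,
$$\frac d{dt}\int p^2\rho\big(x-\tfrac{t+T}4\big)\,dx=\int\Big[-3p_x^2\rho'+p^2\big(\rho'''+(3p^2-\tfrac14)\rho'\big)\Big]dx\le0 .$$
Comparing the times $0$ and $T$ gives
$$\int_{T/2}^\infty p(T,x)^2dx\le2\int_{T/8}^\infty p_0^2+2e^{-T/32}\|p_0\|_2^2\lesssim\varepsilon^2\langle T\rangle^{-2m}. \tag{9}$$

### 2.4. An explicit formula

The difference $d=\theta-\alpha$ equals $\pi/2+O(\varepsilon)$ at $(0,0)$. By uniqueness for ODEs, it never belongs to $2\pi\mathbb Z$. So $w=\cot(d/2)$ is smooth.

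Any linear combination $g$ of $1,\sin,\cos$ satisfies
$$g(\alpha+d)-g(\alpha)=g'(\alpha)\sin d+g''(\alpha)(1-\cos d).$$
Applying this to $A$ and $B$ shows that $w$ solves the *linear* equations
$$w_x=-A_\theta w-A_{\theta\theta},\qquad w_t=-B_\theta w-B_{\theta\theta}.$$
Here and below the coefficients are evaluated at $\alpha$.

Both equations have the integrating factor
$$\mu=e^{k(x-k^2t)+\sigma}.$$
Clearly $\mu_x/\mu=k\cos\alpha=A_\theta$. For the time derivative, differentiate (7) in $\theta$ to get $\partial_t[A_\theta(\alpha)]=\partial_x[B_\theta(\alpha)]$. Integrate this over $[0,t]\times[x,N]$ and let $N\to\infty$. Since $B_\theta\to-k^3$ at $+\infty$, locally uniformly in time, we obtain $\sigma_t=k^3+B_\theta$. This says that $\mu_t/\mu=B_\theta$.

Consequently
$$(\mu w)_x=k\mu\sin\alpha,\qquad (\mu w)_t=-\mu B_{\theta\theta}.$$
By (8), $\mu$ is comparable to $e^{k(x-k^2t)}$. So both right sides decay exponentially as $x\to-\infty$, locally uniformly in $t$. It follows that $\lambda=\lim_{x\to-\infty}\mu w$ exists and does not depend on $t$. Therefore
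$$w=\frac\lambda\mu+h,\qquad h=\frac k\mu\int_{-\infty}^x\mu\sin\alpha,\qquad |h|\lesssim\int_{-\infty}^xe^{-k(x-s)}|\alpha(t,s)|\,ds\lesssim\varepsilon .$$

Evaluating at $(0,0)$ gives $\lambda=1+O(\varepsilon)$. Define $x_\infty=k^{-1}\log\lambda=O(\varepsilon)$ and $X=k(x-k^2t-x_\infty)$. Since $q-r=d_x=-2w_x/(1+w^2)$, we arrive at
$$q-r=\frac{2k\,(w\cos\alpha-\sin\alpha)}{1+w^2},\qquad w=e^{-X-\sigma}+h. \tag{10}$$

### 2.5. Conclusion

For fixed $X$, view (10) as a function of three small parameters $\alpha,\sigma,h$. When they vanish, it equals $k\operatorname{sech}X$. Its first derivatives in these parameters are $O(\langle w\rangle^{-1})$, and $\langle w\rangle$ is comparable to $1+e^{-X}$. Thus
$$|q-r-k\operatorname{sech}X|\lesssim\min(1,e^X)\,\big(|\alpha|+\sigma+|h|\big).$$

If $x\le3t/4$, then $X\le1-t/8$, and the right side is $O(\varepsilon e^{-t/8})$.

By (8) and (9), $|\alpha|+\sigma\lesssim\varepsilon\langle t\rangle^{-m}$ on $[t/2,\infty)$. If $x\ge3t/4$, splitting the integral for $h$ at $s=t/2$ also gives $|h|\lesssim\varepsilon\langle t\rangle^{-m}+\varepsilon e^{-kt/4}$.

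Since $\sqrt2\,k\operatorname{sech}X=Q_{c_\infty}(x-c_\infty t-x_\infty)$, this proves (2). ∎

## 3. Proof of Theorem 2

Until §3.4, assume that $u_0$ is a Schwartz function.

### 3.1. Identities

Let $\mathcal D=\partial_t+\partial_x^3+3u^2\partial_x$ and $n=u_{xx}+u^3$. Equation (1) gives $\mathcal Dn=0$ and $\mathcal D(xu)=3n$. So $\Lambda=xu-3tn$ satisfies $\mathcal D\Lambda=0$, and hence $\frac d{dt}\|\Lambda\|_2^2=6\int uu_x\Lambda^2$.

Introduce self-similar variables, with primes denoting $\partial_y$:
$$y=(3t)^{-1/3}x,\qquad u(t,x)=(3t)^{-1/3}U(t,y),\qquad \Lambda(t,x)=F(t,y).$$
Then
$$\|F\|_2=(3t)^{-1/6}\|\Lambda\|_2,\qquad \frac d{dt}\|\Lambda\|_2^2\le\frac2t\|UU'\|_\infty\|\Lambda\|_2^2 . \tag{11}$$
The definition of $\Lambda$ and equation (1) become
$$yU-U''=G:=U^3+F,\qquad 3tU_t=F'. \tag{12}$$

We solve the first equation by variation of constants. Put $a=i(\bar E'U-\bar EU')$. Then
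$$U=\operatorname{Re}(aE),\qquad U'=\operatorname{Re}(aE'),\qquad a'=i\bar EG. \tag{13}$$
In particular, for $y\le0$, $|a|$ is comparable to $\langle y\rangle^{1/4}|U|+\langle y\rangle^{-1/4}|U'|$. Part (a) asserts that
$$M(t):=\sup_{y\in\mathbb R}\big(\langle y\rangle^{1/4}|U|+\langle y\rangle^{-1/4}|U'|\big)\lesssim\varepsilon. \tag{14}$$

The right half-line is controlled at each fixed time:
$$\langle y\rangle^{3/4}|U|+\langle y\rangle^{1/4}|U'|\lesssim|a(t,0)|+\|G\|_2\qquad(y\ge0). \tag{15}$$
To see this, note that $\operatorname{Im}a=\sqrt\pi(\mathrm{Ai}'\,U-\mathrm{Ai}\,U')$ vanishes at $+\infty$. So (13) gives
$$\operatorname{Re}a=\operatorname{Re}a(t,0)+\sqrt\pi\int_0^y\mathrm{Bi}\cdot G,\qquad \operatorname{Im}a=-\sqrt\pi\int_y^\infty\mathrm{Ai}\cdot G .$$
By (4) and Cauchy–Schwarz, the integrals are $O(\langle y\rangle^{-1/2}e^{\zeta}\|G\|_2)$ and $O(\langle y\rangle^{-1/2}e^{-\zeta}\|G\|_2)$, respectively. Inserting these bounds into $U^{(j)}=\sqrt\pi(\mathrm{Ai}^{(j)}\operatorname{Re}a-\mathrm{Bi}^{(j)}\operatorname{Im}a)$ gives (15).

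On the left half-line we use the time evolution. By (12), $3ta_t=i(\bar E'F'-\bar EF'')$. Adding $2ya'=2iy\bar E(U^3+F)$ and using $E''=yE$, we obtain
$$3ta_t+2ya'=2iy\bar EU^3+3i(\bar E'F)'-i(\bar EF)''. \tag{16}$$
The left side is a derivative along the rays $x/t=\text{const}$. On the right, $F$ occurs only inside $y$-derivatives, so its contribution becomes small after averaging in $y$.

### 3.2. Times $0<t\le1$

Suppose $\|\Lambda\|_2\le2\varepsilon$ on $[0,T]$, where $T\le1$. The $H^1$ bound on $u$ and (11) give
$$\|U\|_2\lesssim\varepsilon t^{1/6},\quad \|U\|_\infty\lesssim\varepsilon t^{1/3},\quad \|U'\|_2\lesssim\varepsilon t^{1/2},\quad \|G\|_2\lesssim\varepsilon t^{-1/6}.$$
Integrating $(U'^2-yU^2)'=-U^2-2U'G$ yields $|U'^2-yU^2|\lesssim\varepsilon^2$ for all $y$.

For $y\le0$ this gives $|U'|+\langle y\rangle^{1/2}|U|\lesssim\varepsilon$. For $y\ge0$, (15) then gives
$$|U|\lesssim\varepsilon\min\big(t^{1/3},\,t^{-1/6}\langle y\rangle^{-3/4}\big)\le\varepsilon\langle y\rangle^{-1/2},$$
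so $|U'|\lesssim\varepsilon$ there too.

Thus $\|UU'\|_\infty\lesssim\varepsilon^2t^{1/3}$, and (11) improves our assumption to $\|\Lambda\|_2\le\varepsilon e^{C\varepsilon^2}$. By continuity, $\|\Lambda\|_2\le2\varepsilon$ and $M\lesssim\varepsilon$ on $(0,1]$.

### 3.3. Times $t\ge1$

Suppose $M\le\eta$ on $[1,T]$, where $\eta\le\varepsilon^{1/3}$. We show that $M\le C_0\varepsilon$ there. All constants are independent of $\eta$ and $T$.

Put $\beta=\frac16-\eta^2$. By (11) and $\|U^3\|_2\lesssim\eta^3$,
$$\|F\|_2\lesssim\varepsilon t^{-\beta},\qquad \|G\|_2\lesssim\varepsilon. \tag{17}$$

**Step 1: fixed $y$.** Let $1\le t\le t_1\le T$ and $D=U(t_1)-U(t)$. By (12),
$$D=P',\qquad P=\int_t^{t_1}F(s)\frac{ds}{3s},\qquad \|P\|_2\lesssim\varepsilon t^{-\beta}, \tag{18}$$
and $|D''|\lesssim\langle y\rangle|D|+|F(t)|+|F(t_1)|$. Let $J$ be an interval of length $\delta\le1$ containing $y$. The rescaled Sobolev inequality gives
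$$\begin{aligned}\sup_J\big(|D|+\delta|D'|\big)&\lesssim\delta^{-3/2}\|P\|_{L^2(J)}+\delta^{3/2}\|P'''\|_{L^2(J)}\\&\lesssim\delta^{-3/2}\varepsilon t^{-\beta}+\delta^2\langle y\rangle\sup_J|D| .\end{aligned}$$
Take $\delta$ to be a small multiple of $\langle y\rangle^{-1/2}$ and absorb the last term:
$$|D(y)|+\langle y\rangle^{-1/2}|D'(y)|\lesssim\varepsilon t^{-\beta}\langle y\rangle^{3/4}. \tag{19}$$
Taking $t=1$ and using §3.2, we get $|a|\lesssim\varepsilon$ on $[1,T]\times[-1,0]$. By (15) and (17), the bound in (14) holds for all $y\ge-1$.

**Step 2: along a ray.** Fix $\xi>0$. The ray $x=-3t\xi^2$ is the curve $y=Y(t):=-(3t)^{2/3}\xi^2$. Let $t_\xi$ be the first time $t\ge1$ at which $Y(t)\le-1$, and consider $t_\xi\le t\le T$. Either $t_\xi=1$ or $Y(t_\xi)=-1$. So $|a(t_\xi,Y(t_\xi))|\lesssim\varepsilon$, by §3.2 or Step 1.

Fix $\chi\in C_c^\infty(-1,0)$ with $\int\chi=1$, and put
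$$\ell=|Y|^{1/4},\qquad I=[Y-\ell,Y],\qquad b(t)=\int a(t,Y+\ell s)\chi(s)\,ds .$$
On $I$ we have $|E|\lesssim\ell^{-1}$, $|E'|\lesssim\ell$ and $|a|\lesssim\eta$. By (13), (17) and Cauchy–Schwarz,
$$\sup_I|a-b|\lesssim\int_I|a'|\,dy\lesssim\varepsilon\ell^{-1/2}. \tag{20}$$

With $y=Y+\ell s$, we have $3t\,dy/dt=2Y+\frac12\ell s=2y-\frac32\ell s$. Hence
$$3t\dot b=\int(3ta_t+2ya')\chi\,ds-\tfrac32\int\ell s\,a'\chi\,ds .$$
The last integral is $O(\varepsilon\ell^{-1/2})$ by (20). We insert (16) into the first integral.

For the terms containing $F$, integrate by parts and use (17):
$$\Big|\int(\bar E'F)'\chi\,ds\Big|\lesssim\ell^{-2}\int_I|E'F|\,dy\lesssim\varepsilon\ell^{-1/2},$$
$$\Big|\int(\bar EF)''\chi\,ds\Big|\lesssim\ell^{-3}\int_I|EF|\,dy\lesssim\varepsilon\ell^{-7/2}.$$

For the cubic term, use $U=\operatorname{Re}(aE)$, (3), (20) and $\eta^3\le\varepsilon$. On $I$,
$$2iy\bar EU^3=-\tfrac i4\Big(b^3e^{2i\psi}+3|b|^2b+3|b|^2\bar be^{-2i\psi}+\bar b^3e^{-4i\psi}\Big)+O(\varepsilon\ell^{-1/2}).$$
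As a function of $s$, the phase $\psi(Y+\ell s)$ has first derivative at least $\ell^3$ and second derivative at most $1$ in modulus. One integration by parts shows that each oscillating term has average $O(\eta^3\ell^{-3})$.

We have proved
$$t\dot b=-\tfrac i4|b|^2b+O(\varepsilon\ell^{-1/2}). \tag{21}$$
The cubic term does not change $|b|$. Since $\ell$ is proportional to $t^{1/6}$, the error is integrable:
$$\int_t^\infty\ell(s)^{-1/2}\frac{ds}s=12\,\ell(t)^{-1/2}\le12 . \tag{22}$$
So $|b(t)|\le|b(t_\xi)|+C\varepsilon$, and (20) gives $|a(t,Y(t))|\lesssim\varepsilon$.

These rays cover $[1,T]\times(-\infty,-1]$. Together with Step 1, this gives $M\le C_0\varepsilon$ on $[1,T]$.

Taking $\eta=\varepsilon^{1/3}$, the continuity of $M$ now proves (14) for all times. We may then take $\eta=C_0\varepsilon$, so that (17)–(21) hold for every $T$ with $\beta=\frac16-C_0^2\varepsilon^2$. Part (a) is (14), and part (b) follows from (15) and (17).

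### 3.4. Passing to the limit

**General data.** Approximate $u_0$ by Schwartz data in the norm of the theorem. For each $t>0$, the profiles $U(t)$ converge in $H^1$. They are bounded in $H^2_{\rm loc}$ by (12), so they converge in $C^1_{\rm loc}$. Hence (a), (b), (19), the bound on $a-b$ in (20), and the time-integrated form of (21) persist. So does the following consequence of (18):
$$\Big|\int\big(U(t)-U(1)\big)g\,dy\Big|\lesssim\varepsilon\|g'\|_2\qquad(g\in C_c^\infty). \tag{23}$$

**Proof of (c).** By (19), $U(t)$ converges in $C^1_{\rm loc}$ to a function $\Phi$, and
$$|U(t,y)-\Phi(y)|\lesssim\varepsilon t^{-\beta}\langle y\rangle^{3/4}.$$
The limit inherits the bounds in (14). By (12) and (17), it solves $\Phi''-y\Phi+\Phi^3=0$. Then $\varphi(z)=3^{-1/3}\Phi(3^{-1/3}z)$ satisfies the equation and the estimate in (c).

The improper integral of $\Phi$ converges. Indeed,
$$\Phi=(\Phi'/y)'+\Phi'/y^2+\Phi^3/y,$$
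where $\Phi'/y\to0$ at infinity and the last two terms are $O(|y|^{-7/4})$.

To compute it, let $g_N=g(\cdot/N)$, where $g\in C_c^\infty$ equals $1$ near $0$. By (23), $\int(\Phi-U(1))g_N\to0$ as $N\to\infty$. By (1),
$$\int(u(1)-u_0)g_N\,dx=\int_0^1\!\!\int(ug_N'''+u^3g_N')\,dx\,dt\to0 .$$
Since $U\,dy=u\,dx$ and $u_0\in L^1$, we conclude that $\int\varphi=\int\Phi=\lim_N\int\Phi g_N=\int u_0$.

**Proof of (d).** Fix $\xi>0$. By (21) and (22), $|b(t)|=b_\infty+O(\varepsilon\ell^{-1/2})$ for some $0\le b_\infty\lesssim\varepsilon$. Using (21) again,
$$t\frac d{dt}\Big(b\,e^{\frac i4b_\infty^2\log t}\Big)=O(\varepsilon\ell^{-1/2}).$$
The expression in parentheses therefore has a limit $f_\infty(\xi)$, of modulus $b_\infty$. By (22) and (20), for $t\ge t_\xi$,
$$a(t,Y)=f_\infty(\xi)\,e^{-\frac i4|f_\infty(\xi)|^2\log t}+O(\varepsilon|Y|^{-1/8}).$$
Insert this and (3) into $u=(3t)^{-1/3}\operatorname{Re}(aE)$. Since
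$$\psi(Y)=\tfrac\pi4-2t\xi^3,\qquad (3t)^{-1/3}|Y|^{-1/4}=(3t\xi)^{-1/2},$$
we obtain (d) for $Y\le-1$, that is, for $z\le-3^{1/3}$. For $-3^{1/3}\le z\le-1$, both terms on the left of (d) are $O(\varepsilon t^{-1/3})$, which suffices. ∎
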